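# A short proof of Park's periodic approximation theorem for typical cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park proved that, for a typical cocycle over a mixing subshift of finite type, the singular values along any orbit segment agree up to bounded factors with the eigenvalue moduli along a periodic orbit of nearly the same length. We prove this by a pigeonhole argument. We close the segment into an explicit sequence of periodic orbits. For all but boundedly many of them a single matrix entry dominates, so the trace is comparable to the norm. The proof uses no projective dynamics.

## 1. Introduction

### Setting

Let $\sigma:\Sigma\to\Sigma$ be a two-sided mixing subshift of finite type. Fix $M\ge1$ such that any two symbols are joined by an admissible path of exactly $M$ steps. A *cocycle* is a continuous map $A:\Sigma\to \mathrm{GL}_d(\mathbb R)$. We write
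$$A^n(x)=A(\sigma^{n-1}x)\cdots A(x),\qquad A^{-n}(x)=A^n(\sigma^{-n}x)^{-1}.$$
For an invertible matrix $h$, let $\mu(h)$ and $\chi(h)$ list, in nonincreasing order, the logarithms of its singular values and of the moduli of its eigenvalues.

*Holonomies* for $A$ are invertible matrices $H^s_{x,y}$, defined when $x_i=y_i$ for all sufficiently large $i$, and $H^u_{x,y}$, defined when $x_i=y_i$ for all sufficiently negative $i$, with two properties.

* **(H1)** For $H=H^s$ or $H^u$ and $n\geq0$, we have $H_{x,x}=I$ and $A^n(y)=H_{\sigma^nx,\sigma^ny}\,A^n(x)\,H_{y,x}$.
* **(H2)** For each $\ell\ge0$, $H^s$ is continuous on the compact set of pairs that agree for $i\ge \ell$, and $H^u$ is continuous on the compact set of pairs that agree for $i\le-\ell$.

An $\alpha$-Hölder cocycle, for the metric $2^{-\min\{|i|:\,x_i\ne y_i\}}$, is *fiber-bunched* if $\|A(x)\|\,\|A(x)^{-1}\|<2^\alpha$ for all $x$. Such a cocycle has the standard holonomies [7]
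$$H^s_{x,y}=\lim_{n\to+\infty}A^n(y)^{-1}A^n(x),\qquad H^u_{x,y}=\lim_{n\to-\infty}A^n(y)^{-1}A^n(x).$$
If $A$ has holonomies $H$, then the exterior power $\wedge^tA$ has holonomies $\wedge^tH$.

Fix a periodic point $p=\sigma^rp$ and a homoclinic point $z$, so that $z_i=p_i$ for $|i|\ge\ell$, for some $\ell\ge1$. Put
$$P=A^r(p),\qquad \psi=H^s_{z,p}H^u_{p,z},$$
and consider two conditions.

* **(P)** The eigenvalues $\lambda_1,\dots,\lambda_d$ of $P$ have distinct moduli. In particular, they are real.
* **(T)** In an eigenbasis $v_1,\dots,v_d$ of $P$, every entry $\psi_{ij}$ of $\psi$ is nonzero.

Following Bonatti and Viana [7], Park [11] calls a fiber-bunched cocycle *typical* if, at a common pair $(p,z)$, every $\wedge^tA$ with $1\le t\le d-1$ satisfies (P) and a twisting condition. Twisting asks that the vectors $\psi v_j$ ($j\in J$) and $v_i$ ($i\in I$) be linearly independent whenever $|I|+|J|$ is at most the dimension. It implies (T): take $J$ to be a singleton and $I$ the complement of a singleton.

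### The theorem

**Theorem 1.** *Let $A$ be a typical cocycle. More generally, let $A$ be a cocycle with holonomies such that all $\wedge^tA$, $1\le t\le d-1$, satisfy (P) and (T) at a common pair $(p,z)$. Then there are $C>0$ and $k\in\mathbb N$ with the following property. For every $x\in\Sigma$ and $n\in\mathbb N$ there are $N\in[n,n+k]$ and a point $q=\sigma^Nq$, containing the word $x_0\dots x_n$, such that*
$$\|\mu(A^n(x))-\chi(A^N(q))\|\le C .$$

### Previous work

For typical cocycles this is the main theorem of Park [11, Theorem A]. It is the cocycle analogue of a theorem of Benoist [5] on linear semigroups, which rests on the lemma of Abels, Margulis and Soifer [1]. Kassel and Potrie [9] give a recent extension of the method of [1].

Park's proof is the only one I know. It has four stages:

1. It proves a uniform transversality theorem by steering lines with the cocycle and hyperplanes with its inverse.
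2. It uses a Lipschitz estimate from [1] to build a path that contracts a cone.
3. It closes the path and applies a quantitative form of Tits' proximality criterion.
4. It applies Benoist's comparison of norm and spectral radius for uniformly proximal maps.

The construction must also be carried out simultaneously in all exterior powers.

Related results do not give the bounded error of Theorem 1. Kalinin [8] approximates the Lyapunov exponents of ergodic measures by those of periodic orbits. Backes, Lemos and Rocha [4] give a simpler proof of that approximation when holonomies exist. Backes [3] proves Park's application to dominated splittings with strong bunching in place of typicality.

### What is new

The contribution is the proof in Section 2, which uses none of the four stages. It needs only (H1), (H2) and elementary linear algebra.

We encode the orbit segment in a matrix $g$, about which we know nothing. We then write down periodic points $q_a$ whose return matrices are conjugate to
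$$P^{La}\,g\,P^a\,(\psi+o(1))\qquad(a\to\infty),$$
where $L$ is a fixed integer. The entries of $P^{La}gP^a$ have distinct exponential rates in $a$. So, whatever $g$ is, one entry dominates all the others except for boundedly many $a$. By (T) the trace is then comparable to the norm, *no matter which entry dominates*. Hence no direction has to be steered. Several exterior powers are handled by adding up their numbers of exceptions.

Section 3 shows that the same periodic points also give Park's theorem on uniform proximality.

Some ingredients have precedents. Identity (1) below is standard. Park [11, Lemmas 3.2 and 4.2] uses the fact that a bounded power of $P$ brings any line near an eigenline. The count in Lemma 3 is a version of that fact for the operator $g\mapsto P^LgP$ on matrices. Traces along periodic orbits that follow homoclinic loops are familiar in non-abelian Livšic theory; see [12] and [10].

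## 2. Proof of Theorem 1

We consider the cocycles $B=\wedge^tA$ for $1\le t\le d$. All satisfy (P) and (T), since these conditions are automatic in dimension one. Below, $H^s$, $H^u$, $P$, $\psi$ and $\lambda_i$ refer to $B$, and $D$ is the dimension of $B$.

Fix an integer $L\ge1$ such that, for each $B$, the $D^2$ numbers $|\lambda_i^L\lambda_j|$ are distinct. By (P) every large $L$ works, because it orders these numbers lexicographically.

We will use one identity twice. Suppose that $0\le b\le N-b$ and that $u,q\in\Sigma$ agree for $b\le i\le N-b$. Let $w\in\Sigma$ agree with $u$ for $i\le N-b$ and with $q$ for $i\ge b$. Write a prime for the image under $\sigma^N$. Applying (H1) to the pairs $w,q$ and $u,w$ gives
$$B^N(q)=H^s_{w',q'}\,H^u_{u',w'}\;B^N(u)\;H^u_{w,u}\,H^s_{q,w}.\tag{1}$$
Here the stable pairs agree for $i\ge b$ and the unstable pairs agree for $i\le -b$.

### The periodic points

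Given $x$ and $n$, put $m=n+2M$. By mixing, there is $y\in\Sigma$ with
$$y_i=p_i\ \ (i\le0),\qquad y_{M+i}=x_i\ \ (0\le i\le n),\qquad y_{m+i}=p_i\ \ (i\ge0).$$
For each integer $a\ge\ell$, let $q_a$ be the periodic point obtained by repeating the word
$$z_0\dots z_{ra-1}\ \ y_0\dots y_{m-1}\ \ z_{-Lra}\dots z_{-1},$$
with one copy starting at coordinate $0$. This point is admissible because $z_{ra}=p_0=y_0$ and $y_m=p_0=z_{-Lra}$. The word contains $x_0\dots x_n$ and has length
$$N_a=n+2M+(L+1)ra .$$
The same points $q_a$ serve for every $B$.

**Lemma 2.** *There is an invertible matrix $g$, independent of $a$, such that*
$$B^{N_a}(q_a)=U_a\,P^{La}gP^a\,S_a,$$
*where $U_a\to H^u_{p,z}$ and $S_a\to H^s_{z,p}$ as $a\to\infty$, uniformly in $x$ and $n$.*

*Proof.* Write $q=q_a$ and $N=N_a$. Let $u=\sigma^{-ra}y$ and $u'=\sigma^Nu$. Then $u$ agrees with $p$ for $i\le ra$, and $u'$ agrees with $p$ for $i\ge-Lra$. In the product
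$$B^N(u)=B^{Lra}(\sigma^my)\,B^m(y)\,B^{ra}(u),$$
compare the two outer factors with the orbit of $p$ using (H1). This gives
$$B^N(u)=H^s_{p,u'}\,P^{La}gP^a\,H^u_{u,p},\qquad\text{where}\quad g=H^s_{\sigma^my,p}\,B^m(y)\,H^u_{p,y}.$$

Since $z_i=p_i$ for $|i|\ge\ell$, the points $u$ and $q$ agree for $\ell\le i\le N-\ell$. So (1), with $b=\ell$ and $q'=q$, gives the factorization with
$$U_a=H^s_{w',q}\,H^u_{u',w'}\,H^s_{p,u'},\qquad S_a=H^u_{u,p}\,H^u_{w,u}\,H^s_{q,w}.$$

All stable pairs here agree for $i\ge\ell$, and all unstable pairs agree for $i\le-\ell$. Also $N-\ell\ge a$. Hence, on the coordinates $|i|\le a$, the points $u,u',w$ agree with $p$ and the points $q,w'$ agree with $z$, whatever $x$ and $n$ are. By (H2),
$$U_a\to H^s_{z,z}H^u_{p,z}H^s_{p,p}=H^u_{p,z},\qquad S_a\to H^u_{p,p}H^u_{p,p}H^s_{z,p}=H^s_{z,p},$$
uniformly in $x$ and $n$. ∎

### One entry dominates

Take matrix entries in an eigenbasis of $P$, and let $E_{ij}$ be the matrix units. Define $D^2$ matrices of rank one, independent of $x$ and $n$, by
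$$R_{ij}=H^u_{p,z}\,E_{ij}\,H^s_{z,p}.$$
By (T),
$$\operatorname{tr}R_{ij}=\operatorname{tr}(E_{ij}\psi)=\psi_{ji}\ne0.\tag{2}$$

**Lemma 3.** *For every $\varepsilon>0$ there is an integer $K$, independent of $x$ and $n$, with the following property. For all but at most $K$ integers $a\ge\ell$, some nonzero scalar multiple of $B^{N_a}(q_a)$ lies within $\varepsilon$ of one of the $R_{ij}$.*

*Proof.* By Lemma 2 and continuity of matrix multiplication, there are $a_0\ge\ell$ and $\delta\in(0,1)$, independent of $x$ and $n$, such that
$$\|U_aES_a-R_{ij}\|<\varepsilon\tag{3}$$
whenever $a\ge a_0$ and all entries of $E-E_{ij}$ have modulus at most $\delta$.

The entries of $P^{La}gP^a$ are $g_{ij}(\lambda_i^L\lambda_j)^a$. Let $\gamma>0$ be a lower bound for the gaps between the numbers $\log|\lambda_i^L\lambda_j|$. Take nonzero entries in two different positions. The logarithm of the ratio of their moduli is an affine function of $a$, with slope of modulus at least $\gamma$. So this ratio lies in $[\delta,\delta^{-1}]$ for at most $1+2|\log\delta|/\gamma$ integers $a$, regardless of $g$.

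Discard these integers for every such pair of positions, and discard all $a<a_0$. The number discarded is at most
$$K=a_0+D^4\big\lceil 1+2|\log\delta|/\gamma\big\rceil .$$
For any remaining $a$, let $e\neq0$ be the entry of $P^{La}gP^a$ of largest modulus, say in position $(i,j)$. Every other entry has modulus at most $\delta|e|$. So (3) applies to $E=e^{-1}P^{La}gP^a$, and $U_aES_a=e^{-1}B^{N_a}(q_a)$. ∎

### Conclusion

By (2), there are $c,\varepsilon>0$ such that
$$|\operatorname{tr}h|\ge c\|h\|\tag{4}$$
for every matrix $h$ within $\varepsilon$ of some $R_{ij}$. This inequality is invariant under scaling. By Lemma 3 it therefore holds for $h=B^{N_a}(q_a)$, except for at most $K_B$ values of $a$, where $K_B$ is independent of $x$ and $n$.

Let $K_*$ be the sum of the $K_B$ over our $d$ cocycles. Among the $K_*+1$ integers $\ell,\dots,\ell+K_*$, some $a$ is exceptional for none of them. Take $q=q_a$ and $N=N_a$. Then
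$$n\le N\le n+k,\qquad k:=2M+(L+1)r(\ell+K_*).$$

Write $\asymp$ for equality up to factors bounded above and below independently of $x$ and $n$. The spectral radius satisfies $|\operatorname{tr}h|/D\le\operatorname{rad}h\le\|h\|$. So (4) gives the first comparison in
$$\operatorname{rad}B^N(q)\ \asymp\ \|B^N(q)\|\ \asymp\ \|B^n(\sigma^{ra+M}q)\|\ \asymp\ \|B^n(x)\| .$$
The second holds because we removed from the ends of the product at most $k$ factors, each in the compact set $B(\Sigma)\subset\mathrm{GL}_D(\mathbb R)$. For the third, $\sigma^{ra+M}q$ and $x$ agree for $0\le i\le n$. We apply (1) with $b=0$ and with $n$ in place of $N$. By (H2), the holonomies that appear and their inverses are uniformly bounded.

Taking logarithms for $B=\wedge^tA$ gives
$$\sum_{i\le t}\chi_i(A^N(q))=\sum_{i\le t}\mu_i(A^n(x))+O(1)\qquad(1\le t\le d).$$
Subtracting consecutive equations proves Theorem 1. ∎

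## 3. Complements

Nothing in this section is needed for Theorem 1.

### Uniform proximality

A matrix $h$ is *proximal* if it has a unique eigenvalue of largest modulus and this eigenvalue is simple. Let $v_h$ be the corresponding eigenline and $V_h$ the invariant complementary hyperplane. Let $\angle$ be the angular metric on projective space. A proximal $h$ is *$\tau$-proximal* if $\angle(v_h,V_h)\ge2\tau$ and, on the set $\{\xi:\angle(\xi,V_h)>\tau\}$, it is $\tau$-Lipschitz and takes values within $\tau$ of $v_h$. This property is invariant under scaling.

The next statement contains [11, Theorems 3.1, 4.1 and 4.6].

**Theorem 4.** *Let $\mathcal F$ be a finite family of cocycles with holonomies, of dimensions at least two, satisfying (P) and (T) at a common pair. For every sufficiently small $\tau>0$ there is $k$ with the following property. For all $x$ and $n$ there are $N\in[n,n+k]$ and $q=\sigma^Nq$, containing the word $x_0\dots x_n$, such that $B^N(q)$ is $\tau$-proximal for every $B\in\mathcal F$.*

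*Proof.* The choice of $L$, Lemmas 2 and 3, and the choice of a common $a$ apply to any such family. So it suffices to prove the following for each of the finitely many matrices $R=R_{ij}$: for every small $\tau$, all invertible $h$ close enough to $R$ are $\tau$-proximal.

Let $v$ be the image of $R$ and $V$ its kernel. By (2), $R$ has the simple eigenvalue $\operatorname{tr}R\neq0$, its other eigenvalues vanish, and $v\not\subset V$. Take $0<2\tau<\angle(v,V)$.

As $h\to R$, the matrix $h$ becomes proximal. Moreover $v_h\to v$ and $V_h\to V$, by continuity of the spectral projection of a simple eigenvalue. So eventually $\angle(v_h,V_h)\ge2\tau$ and
$$\{\xi:\angle(\xi,V_h)>\tau\}\subset Q:=\{\xi:\angle(\xi,V)\ge\tau/2\}.$$

Represent points of $Q$ by unit vectors. On $Q$ we have $\|R\xi\|\ge2\beta$ for some $\beta>0$. Hence eventually $\|h\xi\|\ge\beta$ on $Q$, and the direction of $h\xi$ tends to $v$ uniformly on $Q$. In particular it is eventually within $\tau$ of $v_h$. Finally, for $\xi,\eta\in Q$,
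$$\tfrac2\pi\,\angle(h\xi,h\eta)\le\frac{\|h\xi\wedge h\eta\|}{\|h\xi\|\,\|h\eta\|}\le\beta^{-2}\,\|{\wedge^2h}\|\;\angle(\xi,\eta).$$
Since $\wedge^2h\to\wedge^2R=0$, the Lipschitz constant on $Q$ is eventually at most $\tau$. ∎

### Applications

Let $A$ be as in Theorem 1. Suppose its $i$-th and $(i+1)$-st Lyapunov exponents differ by at least $c>0$ on every periodic orbit. Then Theorem 1 gives
$$(\mu_i-\mu_{i+1})(A^n(x))\ge cN-2C\ge cn-2C$$
for all $x$ and $n$. Bochi and Gourmelon [6, Theorem A] showed that such a uniform linear lower bound is equivalent to a dominated splitting of index $i$. This recovers [11, Theorem B]. Park's applications to equilibrium states and Lyapunov spectra follow from Theorems 1 and 4 as in [11, Section 5].

### The hypotheses

Condition (T) for all exterior powers says that every minor of $\psi$ is nonzero. This is the twisting condition of Avila and Viana [2], and it holds for an open dense set of matrices $\psi$ in every dimension.

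It is useful that the proof needs no more than this. Read literally, the twisting condition of [11] cannot hold for $\wedge^2A$ when $d\ge4$. Indeed, the $d-1$ eigenvectors $v_1\wedge v_i$, $i\geq2$, span $v_1\wedge\mathbb R^d$, and their images span $\psi v_1\wedge\mathbb R^d$. These two spaces always meet nontrivially, although $2(d-1)\le\binom d2$. Theorem 1 covers both the literal definition and the version with minors.
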